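\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{overview}{Theorem}
\renewcommand{\theoverview}{\Alph{overview}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}_1}
\newcommand{\val}[1]{[\![#1]\!]}

\begin{document}

\begin{center}
{\Large A Multiset Approach to the Word Problem\\[.5ex] for Free Lattice-Ordered Rings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\ {\small In 1956, Birkhoff and Pierce asked for a solution of the word problem for free lattice-ordered rings, commutative or not. We show that this problem is unsolvable for every positive number of generators, and that the same is true for real lattice-ordered algebras. In fact, no algorithm separates the one-variable identities of all lattice-ordered rings from those that fail in $\Z[t]$, ordered coefficientwise. The proof rests on a doubling argument, which can be stated for consequence relations between multisets, in the sense of Cintula, Gil-F\'erez, Moraschini and Paoli: if each step of a deduction yields two copies of its conclusion, one copy of the premisses pays for any number of steps. It also follows that free lattice-ordered rings are not Archimedean, and that the identities of the Archimedean ones have no recursively enumerable basis. By contrast, homogeneous identities turn out to be decidable.}

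\section{Introduction}

One of the first things to ask about an equational class is whether its identities can be recognised mechanically or, equivalently, whether its free algebras have a solvable word problem. For lattice-ordered groups the answer is known to be positive. An identity holds in all Abelian $\ell$-groups as soon as it holds in the integers (\cite{Wei}), so that it can be checked by linear programming. Holland and McCleary (\cite{HM}) solved the word problem for free $\ell$-groups in general, even though a finitely presented $\ell$-group may have an unsolvable one (\cite{GG}). This paper deals with what happens when an Abelian $\ell$-group also carries a multiplication.

\paragraph{Lattice-ordered rings: The Birkhoff--Pierce problem.}

A \emph{lattice-ordered ring}, or \emph{$\ell$-ring}, is a ring whose additive group is lattice-ordered in such a way that products of positive elements are positive (see Definition~\ref{def:lring}). Rings of real functions are examples, and so are matrix rings ordered entrywise, polynomial rings ordered coefficientwise, and convolution algebras. The paper in which Birkhoff and Pierce founded the subject (\cite{BP}) closes with a list of unsolved problems. There they ask for a solution of the word problem for the free commutative real $\ell$-algebra on $n$ generators, for free $\ell$-rings and free commutative $\ell$-rings, and for free $f$-rings. They expected the case of $\ell$-rings to be very difficult (see the account in~\cite{Mad}).

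Later work concentrated on $f$-rings, the subdirect products of totally ordered rings, beginning with Henriksen and Isbell (\cite{HI}) and continuing with the literature on the Pierce--Birkhoff conjecture. Free objects without this restriction have reappeared in functional analysis, under the name of free vector lattice algebras (\cite{dJ}). As far as we know, their word problem, like that of free $\ell$-rings, has remained open. We settle it here in the negative. Our method does not apply to $f$-rings, about which we make no claim.

\paragraph{Machines in ordered algebra.}

The simulation of counter machines (\cite{Min}) is a standard source of unsolvable problems. Gurevich (\cite{Gur}) combined it with recursive inseparability to treat many classes of semigroups at once, and Lincoln, Mitchell, Scedrov and Shankar (\cite{LMSS}) adapted it to linear logic. We borrow from both. Undecidability is also known for the word problem of distributive lattice-ordered semigroups (\cite{Urq}). For totally ordered commutative monoids, on the other hand, Draisma, Metcalfe and Santschi (\cite{DMS}) have recently shown that the whole universal theory is decidable.

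A simulation normally turns the instructions of a machine into defining relations, and a free algebra has none. The closest precedents for removing them are the theorem of Kurucz, N\'emeti, Sain and Simon (\cite{KNSS}) that Boolean algebras with an associative operator have an undecidable equational theory, and the recent undecidability of the logic of bunched implications (\cite{GJKR}). In the Boolean case, a hypothesis is absorbed into an identity by multiplying its failure on both sides by the top element and adding the result to the right-hand side of an inequality. This works because the top element dominates every context, and because joins are idempotent, so that it does not matter how often the hypothesis is used. A nontrivial $\ell$-ring has no top element, and the errors incurred in successive steps add up.

\paragraph{The multiset perspective.}

The second of these difficulties is of the kind that motivates the work of Cintula, Gil-F\'erez, Moraschini and Paoli (\cite{CGMP}). They replace sets of premisses and conclusions by multisets, and more generally by elements of a partially ordered monoid whose operation need not be idempotent. Consequence then becomes a compatible preorder, called a \emph{deductive relation} (see Definition~\ref{def:dr}), which keeps count of the uses of each premiss.

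In this terminology, our task is to make a fixed number of copies of a premiss suffice for a computation whose length we cannot bound. What makes this possible is a doubling argument. We require each step to produce two copies of its conclusion, a requirement that would be empty for sets. The costs of the successive steps then form a geometric series, and one copy of the premiss covers all of them (Lemma~\ref{lem:doubling}). The missing top element is replaced by two variables, and their failure to dominate the relevant contexts is treated as one more cost. Multisets return at the end of the paper, where they provide finite models for homogeneous identities.

We state our results in Subsection~\ref{ss:overview}, after fixing the notions that they involve.

\section{Preliminaries}

\subsection{Multisets and deductive relations}

Our terminology follows~\cite{CGMP}. We write $A^\flat$ for the set of finite multisets over a set $A$, $\uplus$ for multiset sum, and $[a,a,b]$ for the multiset containing $a$ twice and $b$ once. A \emph{dually integral Abelian pomonoid} is a commutative monoid $\langle P,+,0\rangle$ with a partial order that is preserved by translations and has $0$ as its least element. The basic example is $A^\flat$, with $\uplus$ and multiset inclusion. We write $np$ for the sum of $n$ copies of $p$.

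\begin{definition}[\cite{CGMP}]\label{def:dr}
A \emph{deductive relation} on a dually integral Abelian pomonoid $P$ is a transitive relation $\vdash$ on $P$ such that, for all $p,q,r\in P$:
\begin{enumerate}
\item[$\bullet$] If $q\leq p$, then $p\vdash q$. \hfill (\emph{Generalised Reflexivity})
\item[$\bullet$] If $p\vdash q$, then $p+r\vdash q+r$. \hfill (\emph{Compatibility})
\end{enumerate}
\end{definition}

Compatibility and transitivity allow deductions to be added: $p\vdash q$ and $p'\vdash q'$ give $p+p'\vdash q+q'$.

\subsection{Lattice-ordered rings}

Rings are associative, and are not assumed to be commutative or to have a unit. A general reference is~\cite{Ste}.

\begin{definition}\label{def:lring}
An \emph{$\ell$-ring} is an algebra $\langle R,+,-,0,\cdot,\wedge,\vee\rangle$ that is both a ring and a lattice, in which $x\leq y$ implies $x+z\leq y+z$, and $x,y\geq0$ implies $xy\geq 0$. A \emph{real $\ell$-algebra} is an $\ell$-ring that is also an algebra over $\R$, with $\lambda x\geq0$ whenever $\lambda\geq0$ and $x\geq0$. An $\ell$-ring is \emph{Archimedean} if $x=0$ whenever there is a $y$ such that $0\leq nx\leq y$ for all $n\geq 1$.
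\end{definition}

We put $x^+=x\vee0$, $x^-=(-x)\vee0$ and $|x|=x^++x^-$, and call $x$ \emph{positive} if $x\geq0$. Multiplication by a positive element, on either side, preserves the order. As in any Abelian $\ell$-group, for $n\geq1$ we have
\begin{equation}\label{eq:basic}
 x=(x\wedge y)+(x-y)^+\leq y+(x-y)^+,\qquad (nx)^+=nx^+,\qquad nx\leq ny\Longrightarrow x\leq y.
\end{equation}

A \emph{term} always means a term in the language of $\ell$-rings, without scalars or unit. It \emph{vanishes} on a class $\mathcal K$ if its value is $0$ under every assignment in every member of $\mathcal K$. The set of one-variable terms that vanish on $\mathcal K$ is denoted by $\Id(\mathcal K)$. If $\mathcal K$ is a variety, a term belongs to $\Id(\mathcal K)$ exactly when it takes the value $0$ at a free generator of a free algebra of $\mathcal K$. Hence a solution of the word problem for any free algebra of $\mathcal K$ with at least one generator would decide $\Id(\mathcal K)$.

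Polynomial rings are always ordered \emph{coefficientwise}, so that $\wedge$ and $\vee$ are computed one coefficient at a time. The positive cone of $\Z[t]$ is thus the monoid of finite multisets of powers of $t$.

\begin{definition}
A class $\mathcal K$ of $\ell$-rings, possibly with further operations, is \emph{rich} if every term that vanishes on $\mathcal K$ vanishes on $\Z[t]$.
\end{definition}

By the \emph{basic varieties} we mean those of $\ell$-rings and of real $\ell$-algebras, each with or without commutativity, and with or without a constant for a positive multiplicative unit.

\begin{example}\label{ex:rich}
A class is rich as soon as one of its members contains a copy of $\Z[t]$. This applies to the basic varieties, which contain $\R[t]$. It applies to lattice-ordered fields, because of the Laurent series field $\R((t))$ ordered coefficientwise, and to Banach lattice algebras, because of the convolution algebra $\ell^1(\Z)$.

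The class of all matrix rings $M_n(\Z)$, ordered entrywise, is rich as well. Indeed, distinct powers of the nilpotent $n\times n$ shift matrix have disjoint supports. So evaluation at this matrix is an $\ell$-ring homomorphism $\Z[t]\to M_n(\Z)$, and these homomorphisms separate points.
\end{example}

\begin{lemma}\label{lem:re}
The terms that vanish on a basic variety form a recursively enumerable set.
\end{lemma}

\begin{proof}
The varieties without scalars are finitely based, so the completeness of equational logic applies. With scalars, we add the equational axioms for an algebra over $\R$ and the axioms $\lambda(x^+)=(\lambda x)^+$ for $\lambda\geq0$. A derivation of a scalar-free identity mentions finitely many scalars, and relies on finitely many facts about them of the forms $\lambda+\mu=\nu$, $\lambda\mu=\nu$, $\lambda=1$ and $\lambda\geq0$. By Tarski's theorem on real closed fields, some real algebraic numbers satisfy the same facts, and substituting them gives another derivation of the identity. Derivations whose scalars are real algebraic can be enumerated.
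\end{proof}

\subsection{Counter machines}

A \emph{machine} $M$ has two counters and a finite set $Q$ of states. These include an initial state $q_0$ and two distinct halting states $q_{\rm acc}$ and $q_{\rm rej}$. Each non-halting state carries exactly one instruction, of one of the following forms, where $j\in\{1,2\}$ and $p,r\in Q$:
\begin{enumerate}
\item[$\bullet$] $\mathrm{inc}_j(p)$: add $1$ to counter $j$ and go to $p$.
\item[$\bullet$] $\mathrm{test}_j(p,r)$: if counter $j$ is $0$, go to $p$; otherwise subtract $1$ from it and go to $r$.
\end{enumerate}
A \emph{configuration} is a triple $(q,m,n)$ consisting of a state and the two counter values. The \emph{run} of $M$ is the sequence of configurations $c_0,c_1,\dots$ that starts at $c_0=(q_0,0,0)$ and follows the instructions. The machine \emph{accepts} if the run reaches $q_{\rm acc}$, \emph{rejects} if it reaches $q_{\rm rej}$, and \emph{diverges} otherwise.

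By Minsky's theorem (\cite{Min}), every input-free program with these three possible outcomes can be effectively converted into a machine with the same outcome. The following consequence is classical (cf.~\cite{Rog}).

\begin{proposition}\label{prop:insep}
The set of machines that do not accept is $\Pi^0_1$-complete. If a set $W$ of machines contains every rejecting machine and no accepting one, then $W$ is undecidable, and if $W$ is recursively enumerable, it is $\Sigma^0_1$-complete.
\end{proposition}

\begin{proof}
The first claim is immediate from Minsky's theorem. Let $W$ be as stated and recursively enumerable, and let $X\subseteq\mathbb N$ be recursively enumerable. By the recursion theorem, we can compute from $n$ a machine $M_n$ that enumerates $X$ and $W$ in parallel, rejects if it first finds $n\in X$, and accepts if it first finds $M_n\in W$. It cannot accept, since $W$ contains no accepting machine. So if $n\in X$, it rejects and belongs to $W$. If $n\notin X$, it does not belong to $W$, as otherwise it would accept. Thus $W$ is $\Sigma^0_1$-complete. A decidable $W$ would be recursively enumerable, hence $\Sigma^0_1$-complete, which is absurd.
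\end{proof}

\subsection{Overview of the results}\label{ss:overview}

In Section~\ref{s:deductions} we isolate the property of deductive relations that removes the dependence on the length of a computation, and use it to attach an inequality to every machine. In Section~\ref{s:unsolvable} we refute this inequality for accepting machines and reduce its variables to one. The answer to the question of Birkhoff and Pierce follows:

\begin{overview}[see Theorem~\ref{thm:main} and Corollary~\ref{cor:free}]
The one-variable identities of every rich class are undecidable. In particular, for every $n\geq1$, the free $\ell$-ring, the free commutative $\ell$-ring and the free commutative real $\ell$-algebra on $n$ generators have unsolvable word problems.
\end{overview}

Diverging machines give information of a different kind. They show that, unlike the identities of Abelian $\ell$-groups, those of $\ell$-rings cannot be verified in Archimedean models:

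\begin{overview}[see Theorem~\ref{thm:arch}]
No free algebra of a basic variety with at least one generator is Archimedean. The identities of Archimedean $\ell$-rings have no recursively enumerable basis.
\end{overview}

With no bound on the number of variables, terms of degree four already suffice for undecidability. Section~\ref{s:homogeneous} shows that the mixing of different degrees is responsible for this:

\begin{overview}[see Theorem~\ref{thm:hom} and Corollary~\ref{cor:hom}]
A homogeneous identity that fails in some (commutative) $\ell$-ring fails in a nilpotent (commutative) $\ell$-ring whose additive $\ell$-group is $\Z^k$ for some $k$. The validity of homogeneous identities is decidable.
\end{overview}

\section{Deductions in positive cones}\label{s:deductions}

\subsection{Doubling}

Let us call a deductive relation \emph{unperforated} if $np\vdash nq$ implies $p\vdash q$ for every $n\geq1$. The instance that we need is the following.

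\begin{example}\label{ex:cone}
Let $R$ be an $\ell$-ring with positive cone $R^+$. For $\Gamma,\Delta\in(R^+)^\flat$, put
\[
 \Gamma\vdash_R\Delta\quad\iff\quad \sum\Delta\leq\sum\Gamma,
\]
where the sums respect multiplicities. Then $\vdash_R$ is a deductive relation, and it is unperforated by~\eqref{eq:basic}.
\end{example}

Suppose that $\varepsilon\vdash s_T$ and that $s_{i+1}+\varepsilon\vdash s_i$ for all $i<T$. If $+$ is idempotent, we may conclude that $\varepsilon\vdash s_0$. In general we only get $(T+1)\varepsilon\vdash s_0$, and the elements $\varepsilon=[1]$ and $s_i=[T+1-i]$ show that this is optimal for $\vdash_\Z$. The situation changes when the conclusions are doubled.

\begin{lemma}\label{lem:doubling}
Let $\vdash$ be a deductive relation on $P$, and let $\varepsilon,s_0,\dots,s_T\in P$ satisfy $s_{i+1}+\varepsilon\vdash 2s_i$ for all $i<T$.
\begin{enumerate}
\item $s_T+(2^T-1)\varepsilon\vdash 2^Ts_0$.
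\item If $\vdash$ is unperforated and $\varepsilon\vdash s_T$, then $\varepsilon\vdash s_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show by induction on $i\leq T$ that $s_i+(2^i-1)\varepsilon\vdash2^is_0$. This is trivial for $i=0$. For the inductive step,
\[
 s_{i+1}+(2^{i+1}-1)\varepsilon=(s_{i+1}+\varepsilon)+2(2^i-1)\varepsilon\ \vdash\ 2\bigl(s_i+(2^i-1)\varepsilon\bigr)\ \vdash\ 2^{i+1}s_0 .
\]
If moreover $\varepsilon\vdash s_T$, Compatibility and the first claim give $2^T\varepsilon\vdash2^Ts_0$, from which the second claim follows.
\end{proof}

\subsection{The inequality of a machine}

Fix a machine $M$. We use six variables $a,b,e,f,u,v$, together with one variable for each state, denoted by the same letter as the state. We abbreviate
\[
 \bar u=u\wedge e\quad\text{and}\quad\bar v=v\wedge f .
\]
Informally, the configuration $(q,m,n)$ is represented by $\bar ua^mqb^n\bar v$, while $e$ and $f$ are meant to dominate all the contexts $\bar ua^m$ and $b^n\bar v$. Nothing forces them to do so, and nothing forces the state variables to obey the instructions. The next definition puts a price on each possible violation.

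\begin{definition}\label{def:cost}
The \emph{cost} $\varepsilon_q$ of a state $q\neq q_{\rm acc}$ is the following term:
\[
\begin{array}{ll}
 e\,(2q-ap)^+f+(ea-e)^+p\,f & \text{if $q$ carries }\mathrm{inc}_1(p),\\[.5ex]
 e\,(2q-pb)^+f+e\,p\,(bf-f)^+ & \text{if $q$ carries }\mathrm{inc}_2(p),\\[.5ex]
 \bar u\,(2q-p)^+f+e\,(2aq-r)^+f & \text{if $q$ carries }\mathrm{test}_1(p,r),\\[.5ex]
 e\,(2q-p)^+\bar v+e\,(2qb-r)^+f & \text{if $q$ carries }\mathrm{test}_2(p,r),\\[.5ex]
 e\,q\,f & \text{if } q=q_{\rm rej}.
\end{array}
\]
Moreover, we put
\[
 \varepsilon_M=\sum_{q\neq q_{\rm acc}}\varepsilon_q,\qquad
 \theta_M=(\bar u\,q_0\,\bar v-\varepsilon_M)^+,\qquad
 w_M=\sum_{q\in Q}e\,q\,f .
\]
\end{definition}

Thus $\theta_M=0$ expresses the inequality $\bar uq_0\bar v\leq\varepsilon_M$. For the rest of this section, we fix an arbitrary $\ell$-ring $R$ and an assignment of \emph{positive} elements of $R$ to the variables, and we identify terms with their values. All costs are then positive, so that $\varepsilon_q\leq\varepsilon_M$.

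We truncate the intended contexts in order to keep them below $e$ and $f$:
\[
 \alpha_0=\bar u,\quad \alpha_{m+1}=(\alpha_ma)\wedge e,\qquad\qquad
 \beta_0=\bar v,\quad \beta_{n+1}=(b\beta_n)\wedge f .
\]
The \emph{value} of a configuration is $\val{q,m,n}=\alpha_mq\beta_n$.

\begin{lemma}\label{lem:contexts}
For all $m,n\geq0$ we have $0\leq\alpha_m\leq e$, $0\leq\beta_n\leq f$, and
\[
 \alpha_{m+1}\leq\alpha_ma\leq\alpha_{m+1}+(ea-e)^+,\qquad
 \beta_{n+1}\leq b\beta_n\leq\beta_{n+1}+(bf-f)^+ .
\]
\end{lemma}

\begin{proof}
Only the upper bounds on $\alpha_ma$ and $b\beta_n$ need an argument. By~\eqref{eq:basic} we have $\alpha_ma=\alpha_{m+1}+(\alpha_ma-e)^+$, and $\alpha_ma\leq ea$ because $\alpha_m\leq e$. The bound on $b\beta_n$ is obtained in the same way.
\end{proof}

\begin{lemma}\label{lem:step}
If $M$ passes from a configuration $c$ to a configuration $c'$ in one step, then
\[
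 \bigl[\,\val{c'},\,\varepsilon_M\,\bigr]\ \vdash_R\ \bigl[\,\val c,\,\val c\,\bigr].
\]
\end{lemma}

\begin{proof}
Let $c=(q,m,n)$. It is enough to show that $2\val c\leq\val{c'}+\varepsilon_q$. We use \eqref{eq:basic} and Lemma~\ref{lem:contexts} throughout.

If $q$ carries $\mathrm{inc}_1(p)$, then $c'=(p,m+1,n)$. From $2q\leq ap+(2q-ap)^+$ we get
\begin{align*}
 2\alpha_mq\beta_n&\leq\alpha_ma\,p\,\beta_n+e(2q-ap)^+f\\
 &\leq\alpha_{m+1}p\beta_n+(ea-e)^+pf+e(2q-ap)^+f=\val{c'}+\varepsilon_q .
\end{align*}

If $q$ carries $\mathrm{test}_1(p,r)$ and $m=0$, then $c'=(p,0,n)$ and $\alpha_m=\bar u$. Hence
\[
 2\alpha_0q\beta_n\leq\alpha_0p\beta_n+\bar u(2q-p)^+f\leq\val{c'}+\varepsilon_q .
\]

If $q$ carries $\mathrm{test}_1(p,r)$ and $m>0$, then $c'=(r,m-1,n)$. Since $\alpha_m\leq\alpha_{m-1}a$,
\[
 2\alpha_mq\beta_n\leq\alpha_{m-1}(2aq)\beta_n\leq\alpha_{m-1}r\beta_n+e(2aq-r)^+f\leq\val{c'}+\varepsilon_q .
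\]

The instructions for the second counter are handled by reversing all products and exchanging $a,e,u,\alpha,m$ with $b,f,v,\beta,n$.
\end{proof}

\begin{proposition}\label{prop:sound}
For every assignment of positive elements in an $\ell$-ring, the following hold:
\begin{enumerate}
\item If $M$ rejects, then $\theta_M=0$.
\item If $M$ diverges, then $0\leq n\theta_M\leq w_M$ for all $n\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $c_0,\dots,c_T$ be an initial segment of the run, and note that $\val{c_0}=\bar uq_0\bar v$. By Lemma~\ref{lem:step}, we may apply Lemma~\ref{lem:doubling} to $\vdash_R$, with $\varepsilon=[\varepsilon_M]$ and with $s_i$ the multiset whose only element is $\val{c_i}$.

If $c_T$ is in state $q_{\rm rej}$, then $\val{c_T}\leq eq_{\rm rej}f\leq\varepsilon_M$. The second part of Lemma~\ref{lem:doubling} gives $\val{c_0}\leq\varepsilon_M$, that is, $\theta_M=0$.

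If $M$ diverges, then $T$ can be chosen at will. Since $\val{c_T}\leq w_M$, the first part of Lemma~\ref{lem:doubling} gives $2^T(\val{c_0}-\varepsilon_M)\leq w_M$. Taking positive parts, we obtain $2^T\theta_M\leq w_M$ for every $T$.
\end{proof}

\section{Unsolvability}\label{s:unsolvable}

\subsection{Polynomial countermodels}

The accepting state is the only one without a cost. An accepting run can therefore afford to double its weight at every step, and we now record such a run in the coefficients of some polynomials.

\begin{proposition}\label{prop:counter}
If $M$ accepts, there is an assignment of positive elements of $\Z[t]$ with zero constant term under which $\theta_M\neq0$.
\end{proposition}

\begin{proof}
We first work in $\Z[y,z]$. Let $c_0,\dots,c_T$ be the run, let $m_i$ and $n_i$ be the counter values in $c_i$, and choose $D$ greater than all of them. Put
\[
 \gamma_i=2^i\,y^{D-m_i}z^{D-n_i}\qquad(0\leq i\leq T).
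\]
To each state $q$ we assign the sum of those $\gamma_i$ for which $c_i$ is in state $q$. For the remaining variables, we set
\[
 a=u=y,\qquad b=v=z,\qquad e=y+y^2+\dots+y^D,\qquad f=z+z^2+\dots+z^D .
\]
All these polynomials are positive and have zero constant term. Every $\gamma_i$ is divisible by $yz$, and $\bar u=y$, $\bar v=z$.

Consider the monomial $\mu=y^{D+1}z^{D+1}$. As $\bar uq_0\bar v\geq y\gamma_0z=\mu$, it suffices to show that $\mu$ occurs in no cost $\varepsilon_q$. For $q_{\rm rej}$ this is clear, since that state is assigned $0$. If $q$ is non-halting and $c_i$ is in state $q$, then $i<T$, so that $\gamma_{i+1}$ is defined.

Suppose that $q$ carries $\mathrm{inc}_1(p)$. For every summand $\gamma_i$ of $q$, the polynomial $\gamma_{i+1}$ is a summand of $p$, and $2\gamma_i=y\gamma_{i+1}$. Summing over these $i$ gives $2q\leq ap$, whence $(2q-ap)^+=0$. Furthermore $(ea-e)^+=y^{D+1}$ and $y$ divides $p$, so $y^{D+2}$ divides $(ea-e)^+pf$. Thus $\mu$ does not occur in $\varepsilon_q$.

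Suppose that $q$ carries $\mathrm{test}_1(p,r)$. Write $q=q'+q''$, where $q'$ collects the summands $\gamma_i$ with $m_i=0$ and $q''$ collects the others. In the first case $2\gamma_i=\gamma_{i+1}$ is a summand of $p$, and in the second $2y\gamma_i=\gamma_{i+1}$ is a summand of $r$. Hence $2q'\leq p$ and $2aq''\leq r$. It follows that $(2q-p)^+\leq2q''$ and $(2aq-r)^+\leq2aq'$, and so
\[
 0\leq\varepsilon_q\leq 2y\,q''f+2e\,y\,q'f .
\]
Every monomial of $yq''f$ has degree at most $D$ in $y$, while $eyq'f$ is divisible by $y^{D+2}$. Again $\mu$ does not occur in $\varepsilon_q$.

The instructions for the second counter are symmetric. We conclude that $\theta_M\neq0$ in $\Z[y,z]$.

Finally, we apply a Kronecker substitution. Choose $K\geq 1$ greater than the degree in $y$ of the value of every subterm of $\theta_M$. The ring homomorphism given by $y\mapsto t$ and $z\mapsto t^K$ maps distinct monomials of degree less than $K$ in $y$ to distinct powers of $t$. On the polynomials spanned by these monomials it is therefore injective and preserves $\wedge$ and $\vee$. So it commutes with the evaluation of $\theta_M$, and carries our assignment to one of the required kind.
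\end{proof}

\subsection{Reduction to one generator}

The number of variables in $\theta_M$ grows with $M$. To dispose of them, we store several polynomials in a single one, and label each of their coefficients by its ratio to the preceding coefficient. For $i\geq1$, define the term
\[
 \delta_i(x)=(x^-)^{3i}\,\bigl(x^+-|x^-x^+-i\,x^+|\bigr)^+ .
\]
It is a product of positive elements, so its values are positive in every $\ell$-ring.

\begin{lemma}\label{lem:coding}
Let $g_1,\dots,g_k\in\Z[t]$ be positive and have zero constant term, and let $L=3k+3$. There is an $x\in\Z[t]$ such that $\delta_i(x)=g_i(t^L)$ for $i=1,\dots,k$.
\end{lemma}

\begin{proof}
Put $h_j=t^{-3j}g_j(t^L)$. The exponents occurring in $h_j$ are at least $3$ and are congruent to $-3j$ modulo $L$. In particular, they are multiples of $3$, and no exponent occurs in two different $h_j$. Let
\[
 H=\sum_{j=1}^k\bigl(h_j+j\,t^{-1}h_j\bigr)\quad\text{and}\quad x=H-t .
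\]
No exponent occurring in $H$ is congruent to $1$ modulo $3$. Hence $x^+=H$ and $x^-=t$.

We compute the coefficient of $t^n$ in $H-|tH-iH|$. Let $\rho\geq0$ be the coefficient of $t^n$ in $H$. There are three cases:
\begin{enumerate}
\item[$\bullet$] If $\rho=0$, the coefficient sought is at most $0$.
\item[$\bullet$] If $t^n$ occurs in $h_j$, its coefficient in $h_j$ is $\rho$ and its coefficient in $tH$ is $j\rho$. The coefficient sought is $\rho-|j-i|\rho$, which equals $\rho$ when $j=i$ and is at most $0$ otherwise.
\item[$\bullet$] If $t^n$ occurs in some $t^{-1}h_j$, then $n-1\equiv1\pmod 3$, so $t^n$ does not occur in $tH$. The coefficient sought is $\rho-i\rho\leq0$.
\end{enumerate}
Therefore $(H-|tH-iH|)^+=h_i$, and $\delta_i(x)=t^{3i}h_i=g_i(t^L)$.
\end{proof}

List the variables associated with $M$ as $x_1,\dots,x_k$, and let $\hat\theta_M(x)$ and $\hat w_M(x)$ be the results of substituting $\delta_i(x)$ for each $x_i$ in $\theta_M$ and $w_M$. Both terms are computable from $M$.

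\begin{theorem}\label{thm:trichotomy}
Let $M$ be a machine.
\begin{enumerate}
\item If $M$ rejects, then $\hat\theta_M$ vanishes on all $\ell$-rings.
\item If $M$ accepts, then $\hat\theta_M$ does not vanish on $\Z[t]$.
\item If $M$ diverges, then all $\ell$-rings satisfy $0\leq n\hat\theta_M\leq\hat w_M$ for every $n\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first and third claims follow from Proposition~\ref{prop:sound}, because the values of the $\delta_i$ are positive. For the second, take the assignment $g_1,\dots,g_k$ of Proposition~\ref{prop:counter}, and let $L$ and $x$ be as in Lemma~\ref{lem:coding}. The map $g(t)\mapsto g(t^L)$ is an embedding of the $\ell$-ring $\Z[t]$ into itself. It sends the nonzero element $\theta_M(g_1,\dots,g_k)$ to $\hat\theta_M(x)$.
\end{proof}

\subsection{Free algebras and Archimedean classes}

We can now prove our main result.

\begin{theorem}\label{thm:main}
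If $\mathcal K$ is rich, then $\Id(\mathcal K)$ is undecidable. If in addition $\Id(\mathcal K)$ is recursively enumerable, it is $\Sigma^0_1$-complete.
\end{theorem}

\begin{proof}
Let $W=\{M:\hat\theta_M\in\Id(\mathcal K)\}$. By Theorem~\ref{thm:trichotomy}, $W$ contains every rejecting machine and, as $\mathcal K$ is rich, no accepting one. Since $M\mapsto\hat\theta_M$ reduces $W$ to $\Id(\mathcal K)$, both claims follow from Proposition~\ref{prop:insep}.
\end{proof}

Together with Example~\ref{ex:rich}, this yields:

\begin{corollary}\label{cor:free}
In each basic variety, the free algebra on any positive number of generators has an unsolvable word problem. The one-variable identities of lattice-ordered fields are undecidable as well.
\end{corollary}

For real $\ell$-algebras, notice that unsolvability already holds for terms without scalars, so it does not depend on how real numbers are presented. By Lemma~\ref{lem:re}, the set $\Id(\mathcal V)$ is $\Sigma^0_1$-complete for each basic variety $\mathcal V$. Archimedean classes behave quite differently.

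\begin{theorem}\label{thm:arch}\mbox{}
\begin{enumerate}
\item If $\mathcal K$ is a rich class of Archimedean $\ell$-rings, then $\Id(\mathcal K)$ is $\Pi^0_1$-hard. Hence the identities of $\mathcal K$ have no recursively enumerable basis.
\item Let $\mathcal V$ be a rich variety such that $\Id(\mathcal V)$ is recursively enumerable, for instance a basic variety. There is a one-variable term that vanishes on all Archimedean $\ell$-rings but not on $\mathcal V$. In particular, no free algebra of $\mathcal V$ with at least one generator is Archimedean.
\end{enumerate}
\end{theorem}

\begin{proof}
By the first and third claims of Theorem~\ref{thm:trichotomy}, if $M$ does not accept, then $\hat\theta_M$ vanishes on all Archimedean $\ell$-rings. So for $\mathcal K$ as in the first item, $\hat\theta_M\in\Id(\mathcal K)$ holds exactly when $M$ does not accept, which is a $\Pi^0_1$-complete condition. A recursively enumerable basis would make $\Id(\mathcal K)$ recursively enumerable, and this is impossible.

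For the second item, the set $\{M:\hat\theta_M\in\Id(\mathcal V)\}$ is recursively enumerable and consists of machines that do not accept. By Proposition~\ref{prop:insep}, it omits some such machine $M$. Then $\hat\theta_M$ vanishes on all Archimedean $\ell$-rings, but is nonzero at every free generator of a free algebra of $\mathcal V$.
\end{proof}

The first item applies to the class of all Archimedean $\ell$-rings, to Banach lattice algebras, to the class of all the rings $M_n(\Z)$, and to $\Z[t]$ alone. In the last two cases counterexamples can be enumerated, so the one-variable identities are $\Pi^0_1$-complete. The second item shows that the free vector lattice algebras of~\cite{dJ} contain nonzero elements that are annihilated by every homomorphism into a Banach lattice algebra.

\section{Homogeneous identities}\label{s:homogeneous}

Define the \emph{degree} of a term by giving variables degree $1$ and the constant $0$ degree $0$, adding degrees at products, and taking the maximum at the other operations. If every variable of $\theta_M$ is replaced by its positive part, the resulting term has degree at most $4$. Propositions~\ref{prop:sound} and~\ref{prop:counter}, and the proof of Theorem~\ref{thm:main}, then show that the identities of degree at most $4$ of any rich class are undecidable. We do not know whether $4$ can be lowered. What we can show is that the comparison of terms of different degrees, as in $(ea-e)^+$, cannot be avoided.

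\begin{definition}
Assign a positive integer \emph{weight} to each variable. The \emph{homogeneous} terms and their weights are defined as follows:
\begin{enumerate}
\item[$\bullet$] A variable is homogeneous, of the assigned weight.
\item[$\bullet$] If $s$ and $s'$ are homogeneous of weight $n$, so are $s+s'$, $-s$, $s^+$, $s\wedge s'$ and $s\vee s'$.
\item[$\bullet$] If $s$ and $s'$ are homogeneous of weights $i$ and $j$, then $ss'$ is homogeneous of weight $i+j$.
\end{enumerate}
\end{definition}

It matters that weights are positive. If $a$ and $b$ could be given weight $0$, and all other variables weight $1$, then every $\theta_M$ would be homogeneous of weight $3$.

An ordered group is \emph{simplicial} if it is $\Z^B$, ordered coordinatewise, for a finite set $B$. In other words, its positive cone is the monoid $B^\flat$ of finite multisets. The following factorisation property is the core of the theorem of Effros, Handelman and Shen (\cite{EHS}; see also~\cite[Ch.~3]{Goo}). It holds for all dimension groups, of which Abelian $\ell$-groups are a special case.

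\begin{lemma}\label{lem:shen}
Let $F$ be simplicial, $G$ an Abelian $\ell$-group, and $\pi\colon F\to G$ an order-preserving group homomorphism. There are a simplicial group $F'$ and order-preserving group homomorphisms $\iota\colon F\to F'$ and $\pi'\colon F'\to G$ such that $\pi=\pi'\iota$ and $\ker\iota=\ker\pi$.
\end{lemma}

We may also require that $\pi'$ be \emph{strict}, in the sense that $\pi'(\xi)>0$ for all $\xi>0$. To achieve this, delete the basis elements of $F'$ that $\pi'$ sends to $0$, and compose $\iota$ with the corresponding projection. The equation $\pi=\pi'\iota$ is preserved. So the kernel of $\iota$, which can only have grown, is still equal to $\ker\pi$.

\begin{theorem}\label{thm:hom}
Let $\theta$ be a homogeneous term of weight $d$ that does not vanish on an $\ell$-ring $R$. Then $\theta$ does not vanish on some $\ell$-ring $S$ whose additive $\ell$-group is simplicial and in which all products of $d+1$ elements are $0$. If $R$ is commutative, $S$ can be taken to be commutative.
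\end{theorem}

\begin{proof}
Since $s\vee s'=s'+(s-s')^+$ and $s\wedge s'=s-(s-s')^+$, we may assume that $\theta$ is built from variables by $+$, $-$, $\cdot$ and $(\ )^+$. Fix an assignment in $R$ under which $\theta\neq0$, and write $s^R$ for the value of a subterm $s$. For $n=1,\dots,d$ in turn, we construct:
\begin{enumerate}
\item[$\bullet$] a simplicial group $S_n$ and a strict order-preserving group homomorphism $\pi_n\colon S_n\to R$;
\item[$\bullet$] for all $i,j\geq 1$ with $i+j=n$, a bilinear product $S_i\times S_j\to S_n$ that preserves positivity and satisfies $\pi_n(\xi\eta)=\pi_i(\xi)\pi_j(\eta)$;
\item[$\bullet$] for each subterm $s$ of weight $n$, an element $\tilde s\in S_n$ with $\pi_n(\tilde s)=s^R$.
\end{enumerate}

Suppose that this has been done below $n$. Let $F$ be the simplicial group whose basis consists of the pairs $\langle\xi,\eta\rangle$, where $\xi$ and $\eta$ are basis elements of $S_i$ and $S_j$ with $i+j=n$, and of two symbols $s_+,s_-$ for every subterm $s$ of weight $n$. Define $\pi\colon F\to R$ by
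\[
 \pi\langle\xi,\eta\rangle=\pi_i(\xi)\pi_j(\eta),\qquad \pi(s_+)=(s^R)^+,\qquad\pi(s_-)=(s^R)^- .
\]
This map preserves the order. Lemma~\ref{lem:shen} provides a simplicial group $S_n$, a map $\iota\colon F\to S_n$, and a strict map $\pi_n\colon S_n\to R$. We put $\xi\eta=\iota\langle\xi,\eta\rangle$ on basis elements, extend this bilinearly, and set $\tilde s=\iota(s_+)-\iota(s_-)$. The three requirements are met. Moreover, $\ker\iota=\ker\pi$ implies that
\begin{equation}\label{eq:inj}
 \pi_n\text{ is injective on the subgroup }\iota(F),
\end{equation}
and this subgroup contains all products that land in $S_n$, as well as all the elements $\tilde s$ of weight $n$.

Let $S=S_1\oplus\dots\oplus S_d$, ordered coordinatewise, where products of total weight greater than $d$ are $0$. If $\xi,\eta,\zeta$ lie in summands whose indices add up to $n\leq d$, then $(\xi\eta)\zeta$ and $\xi(\eta\zeta)$ have the same image under $\pi_n$, and hence are equal by~\eqref{eq:inj}. If the indices add up to more than $d$, both products are $0$. So $S$ is an $\ell$-ring in which all products of $d+1$ elements are $0$. The same argument shows that $S$ is commutative if $R$ is.

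Assign $\tilde x$ to each variable $x$ of $\theta$. We claim that every subterm $s$ takes the value $\tilde s$ in $S$. The inductive steps for $+$, $-$ and $\cdot$ follow from~\eqref{eq:inj}, because the two elements to be compared lie in $\iota(F)$ and have the same image in $R$. Consider now a subterm $s^+$, with $s$ of weight $n$. The element $\xi=\iota(s_+)\wedge\iota(s_-)$ is positive, and
\[
 0\leq\pi_n(\xi)\leq(s^R)^+\wedge(s^R)^-=0 .
\]
As $\pi_n$ is strict, $\xi=0$. Hence the positive part of $\tilde s=\iota(s_+)-\iota(s_-)$ is $\iota(s_+)$. This element lies in $\iota(F)$ and has image $(s^R)^+$, so by~\eqref{eq:inj} it is the element attached to the subterm $s^+$. This proves the claim. Finally, $\tilde\theta\neq0$ because $\pi_d(\tilde\theta)=\theta^R\neq0$.
\end{proof}

\begin{corollary}\label{cor:hom}
A homogeneous term vanishes on all $\ell$-rings if and only if it vanishes on all finite-dimensional Archimedean real $\ell$-algebras, and it is decidable whether it does so. The same holds for commutative $\ell$-rings and commutative $\ell$-algebras.
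\end{corollary}

\begin{proof}
The ring $S$ of Theorem~\ref{thm:hom} has additive $\ell$-group $\Z^k$ for some $k$. It embeds in the real $\ell$-algebra $\R^k$ with the same multiplication table, which gives the equivalence. The vanishing terms are recursively enumerable by Lemma~\ref{lem:re}. By Theorem~\ref{thm:hom}, the homogeneous terms that do not vanish are recursively enumerable too: it suffices to search through the associative (and, where appropriate, commutative) multiplication tables on $\Z^k$ with nonnegative integer entries, and through the assignments in the resulting $\ell$-rings.
\end{proof}

\end{document}
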